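\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\PN}{\mathcal{P}\N}
\newcommand{\Dq}{\widetilde{D}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\never}{\mathsf{never}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\lat}{\mathop{\triangleright}}
\newcommand{\now}{\op{now}}
\newcommand{\out}{\op{out}}
\newcommand{\coit}{\op{coit}}
\newcommand{\inl}{\op{inl}}
\newcommand{\inr}{\op{inr}}
\newcommand{\fst}{\op{fst}}
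\newcommand{\snd}{\op{snd}}
\newcommand{\dstr}{\op{dstr}}
\newcommand{\tl}{\op{tl}}
\newcommand{\wait}{\op{wait}}
\newcommand{\tm}{\op{time}}
\newcommand{\val}{\op{val}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\ACd}{\ensuremath{\mathrm{AC}_{\downarrow}}}
\newcommand{\WCC}{\ensuremath{\mathrm{WCC}^{*}}}

\title{The Initial Elgot Monad With and Without Countable Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{Elgot monad} is a notion of computation in which every loop has a meaning, and the initial one ought to describe non-termination and nothing else. The natural candidate is the quotient of the \emph{delay monad} by weak bisimilarity. Goncharov showed that this quotient is an Elgot monad if it is preserved by countable powers (a form of countable choice), is preserved by products, and is effective. We remove the last two hypotheses and prove that the quotient is in fact the \emph{initial} Elgot monad. In a topos, choice for descending sequences of semidecidable propositions suffices. This hypothesis is strictly weaker, and in the presence of a weak choice principle it is also necessary. Finally, every locally presentable category has an initial Elgot monad. We construct a Grothendieck topos in which that monad is not commutative, and hence is not a lifting monad, although the delay quotient is an Elgot monad there.
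\end{abstract}

\section{Introduction}

A \emph{while-loop} is the simplest program whose meaning cannot be obtained by structural recursion. If effects are modelled by a monad $T$, the body of a loop is a map
\[
  f\colon X\to T(Y+X),
\]
which turns a state in $X$ into a result in $Y$ or into a new state. An \emph{Elgot monad} assigns to every such body a map $f^\dagger\colon X\to TY$, subject to four standard laws. One expects the \emph{initial} Elgot monad to contain only the effect that loops force upon us, namely non-termination. For classical sets this is so, and the answer is $X+1$. Constructively, the obvious candidate comes from the \emph{delay monad} $DX=\nu\gamma.\,X+\gamma$~\cite{Cap} by forgetting how long a computation takes. This gives a quotient $\rho\colon DX\to\Dq X$.

Goncharov~\cite[Theorem~37]{Gon} studied this quotient in extensive categories. He proved that $\Dq$ is a strong Elgot monad if the defining coequalizers are preserved by $(-)^\N$, are preserved by products, and are effective. The universal property he obtained concerns \emph{pre-Elgot} monads, in which the decision to continue a loop has no effects. It provides a monad morphism from $\Dq$ to every Elgot monad, but does not say that this morphism preserves iteration. We improve the theorem as follows.
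\begin{itemize}
\item \emph{Fewer hypotheses, stronger conclusion.} Preservation by $(-)^\N$ alone makes $\Dq$ the initial Elgot monad and the initial strong Elgot monad (Theorem~\ref{thm:main}).
\item \emph{Less choice.} In a topos it suffices to choose witnesses for \emph{descending} sequences of semidecidable propositions. Under a variant of weak countable choice, this principle is necessary for any lifting monad to be the initial Elgot monad (Theorem~\ref{thm:topos}).
\item \emph{No choice.} Every locally presentable category has an initial Elgot monad (Theorem~\ref{thm:exist}). It can be non-commutative, even when $\Dq$ is an Elgot monad and coincides with the partial map classifier (Theorem~\ref{thm:models}). What survives of the universal property of $\Dq$ is initiality among \emph{commutative} Elgot monads (Corollary~\ref{cor:comm}).
\end{itemize}
The positive results rest on reducing all loops to a generic loop that searches a sequence of computations in order. Choice supplies running times for these computations, after which the search becomes a loop without effects. For the negative results we build an Elgot monad that records whether such running times can be chosen.

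\paragraph{Previous related work.}
The laws of iteration go back to Elgot~\cite{Elg} and to Bloom and \'Esik~\cite{BE}. We use their formulation for monads in~\cite{GSRJ,Gon}, where $X+1$ is shown to be initial under classicality assumptions. Goncharov et al.~\cite{GSRP} discuss the initial Elgot monad in other categories, conditionally on its existence.

In type theory, Chapman et al.~\cite{CUV} used countable choice to make $\Dq$ a monad. Uustalu and Veltri~\cite{UV} proved it initial among $\omega$-complete pointed classifying monads. Those monads all describe partiality, whereas Elgot monads may have arbitrary effects and carry no order. Altenkirch et al.~\cite{ADK} avoid choice by using free $\omega$-cpos. Escard\'o and Knapp~\cite{EK} identify $\Dq$ with lifting by semidecidable propositions and relate its monad structure to the dominance axiom.

Our reduction of iteration to minimization is in the spirit of Kleene's normal form theorem. Counting the steps of a loop to identify its value as a least fixpoint is an idea from the appendix of~\cite{Gon}, where the strength axiom is assumed. Cockett and Lemay~\cite{CL} study iteration in restriction categories by means of disjoint joins. Our models use sites of topological spaces, a technique familiar from work on choice sequences~\cite{Fou}.

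\section{Categories, Monads and Loops}

As in~\cite{Gon}, let $\BC$ be an extensive category with finite products, a stable natural number object $(\N,0,\suc)$, exponentials $X^\N$, and final coalgebras $\out\colon DX\to X+DX$. We write $\dstr\colon X\times(Y+Z)\to X\times Y+X\times Z$ for distributivity and $\tl\colon X^\N\to X^\N$ for the shift. We use the usual isomorphisms $\N\times\N\cong\N\cong\N+\N$.

\paragraph{Sequencing.}
Kleisli lifting is written $(-)^*$, and $g\diamond f=g^*f$. For a monad with strength $\tau$, the term $(x\gets p;\,q)$ runs $p$, binds the result to $x$ and runs $q$. We write $(p;q)$ if $x$ is not used. Terms may contain further free variables, and equations between terms are equations between morphisms of $\BC$.

\paragraph{The delay monad.}
Write $\out^{-1}=[\now,\lat]$, and let $\coit h\colon Z\to DX$ be the coalgebra morphism induced by $h\colon Z\to X+Z$. Then $D$ is a commutative strong monad with unit $\now$ and strength $\coit(\dstr(\id\times\out))$. Its lifting is the unique solution of $\out k^*=[\out k,\inr k^*]\out$, and $(\lat k)^*=\lat k^*=k^*\lat$. See~\cite[Propositions~1 and~2 and their proofs]{Gon}.

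Put $\never=\coit(\inr)$, $\iota(x,n)=\triangleright^n\now x$ and $\wait(n)=\iota(\star,n)\in D1$. Thus $\iota(x,n)=(\wait n;\now x)$ and $(\wait m;\wait n)=\wait(m+n)$.

\paragraph{Elgot monads.}
A \emph{$T$-loop} is a morphism $f\colon X\to T(Y+X)$. A \emph{loop morphism} $h\colon g\to f$ is a morphism with $fh=T(\id+h)\,g$. An \emph{Elgot monad} is a monad with an operator $f\mapsto f^\dagger\colon X\to TY$ satisfying
\begin{itemize}
\item \ax{Fixpoint}: $f^\dagger=[\eta,f^\dagger]\diamond f$;
\item \ax{Naturality}: $k\diamond f^\dagger=([(T\inl)\,k,\eta\inr]\diamond f)^\dagger$ for $k\colon Y\to TZ$;
\item \ax{Codiagonal}: $(T[\id,\inr]\,f)^\dagger=f^{\dagger\dagger}$ for $f\colon X\to T((Y+X)+X)$;
\item \ax{Uniformity}: $f^\dagger h=g^\dagger$ for every loop morphism $h\colon g\to f$.
\end{itemize}
A \emph{strong} Elgot monad also has a strength and satisfies \ax{Strength}: $\tau(\id\times f^\dagger)=((T\dstr)\,\tau(\id\times f))^\dagger$. Morphisms of (strong) Elgot monads are (strong) monad morphisms $\alpha$ with $\alpha f^\dagger=(\alpha f)^\dagger$. Together, \ax{Naturality} and \ax{Uniformity} give
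\begin{equation}\label{eq:uni}
  fh=T(k+h)\,g\quad\Longrightarrow\quad f^\dagger h=(Tk)\,g^\dagger .
\end{equation}

Every Elgot monad interprets delayed computations by $\delta=(\eta\out)^\dagger\colon DX\to TX$. A $D$-loop $g\colon X\to D(Y+X)$ can be run inside $D$, by putting
\[
  \hat g=[\id+g,\inr]\out\colon D(Y+X)\to Y+D(Y+X),\qquad g^\ddagger=(\coit\hat g)\,g\colon X\to DY .
\]
The next lemma collects the elementary properties of these constructions. Proofs not given in the text are in the appendix.

\begin{lemma}\label{lem:delta}
Let $T$ be an Elgot monad and $g\colon X\to D(Y+X)$.
\begin{enumerate}
\item $(\delta g)^\dagger=\delta g^\ddagger$.
\item $\delta$ is a monad morphism with $\delta\,\iota^*=\delta\,(D\fst)$. It is strong if $T$ is a strong Elgot monad.
\item There is $d\colon X\to D(Y\times\N)$ with $(D\fst)\,d=g^\ddagger$ and
$d=[\now\pair{\id,0},\lat D(\id\times\suc)\,d]\diamond g$.
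If the monad $T$ has a strength, the same holds for $T$-loops, with $\dagger$ in place of $\ddagger$ and without $\triangleright$.
\end{enumerate}
\end{lemma}

\section{Iteration on Lifting Monads}

We first show that, for a monad of partiality, an Elgot structure amounts to a single morphism.

\begin{definition}[Lifting Monads]
A \emph{lifting monad} is an equational lifting monad~\cite{BFS} with a point $\bot\colon1\to P0$. That is, $P$ is strong and commutative, and $\tau\pair{\id,\id}=P\pair{\eta,\id}$, or equivalently
\begin{equation}\label{eq:L}
  (x\gets p;\,k(p,x))=(x\gets p;\,k(\eta x,x)).
\end{equation}
\end{definition}

We also write $\bot$ for the induced point of each $PX$, and put $p\sqsubseteq q$ if $p=(p;q)$. It follows directly from commutativity and~\eqref{eq:L} that $\sqsubseteq$ is a partial order with least element $\bot$, that $(p;q)\sqsubseteq q$, and that sequencing is monotone and preserves $\bot$ in each argument. Note also that every commutative monad with a point $1\to P0$ has $P0\cong1$, since $p=(p;q)=(q;p)=q$ for $p,q\in P0$.

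For a $P$-loop $f\colon X\to P(Y+X)$ let
\[
  f_{\mathsf l}=[\eta,\bot]\diamond f,\qquad f_{\mathsf r}=[\bot,\eta]\diamond f,\qquad
  f_n(x)=f_{\mathsf l}^*\,(f_{\mathsf r}^*)^n\,\eta x .
\]
Here $n$ is a variable of type $\N$. The term $f_n(x)$ is the result of the loop, provided that it exits at step $n$ exactly.

\begin{definition}[Clocks and Minimization]
A \emph{clock} $c\colon X\to P\N$ and a \emph{counted solution} $d\colon X\to P(Y\times\N)$ for $f$ are morphisms satisfying, respectively,
\[
  c=[\eta\,0,(P\suc)\,c]\diamond f,\qquad d=[\eta\pair{\id,0},P(\id\times\suc)\,d]\diamond f .
\]
For any strong monad $T$, the \emph{generic loop} $\gen_Y$ has states $u\in(T(Y+1))^\N$ and is given by
\[
  \gen_Y(u)=\bigl(z\gets u(0);\ \mathsf{case}\ z\ \mathsf{of}\ \inl y\mapsto\eta\inl y;\ \inr\star\mapsto\eta\inr(\tl u)\bigr).
\]
We say that $P$ \emph{has minimization} if its generic loop $\gen_1$ has a clock $(P2)^\N\to P\N$.
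\end{definition}

\begin{lemma}\label{lem:clock}
Let $f\colon X\to P(Y+X)$ be a loop over a lifting monad.
\begin{enumerate}
\item There is a loop morphism $f\to\gen_Y$.
\item $f$ has at most one clock. If $q\colon g\to f$ is a loop morphism and $f$ has a clock, then so has $g$. The converse holds if $q$ is a regular epimorphism in $\BC$.
\item If $d$ is a counted solution for $f$, then $c=(P\snd)\,d$ is a clock, and $(P\fst)\,d(x)=(n\gets c(x);\,f_n(x))$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:min}
A lifting monad carries an Elgot structure iff it has minimization. The structure is then unique and satisfies \ax{Strength}. It is given by
\begin{equation}\label{eq:dag}
  f^\dagger(x)=(n\gets c(x);\,f_n(x)),
\end{equation}
where $c$ is the clock of $f$, and $f^\dagger$ is the least pre-fixpoint of $[\eta,-]\diamond f$.
\end{theorem}

If the target is commutative, preservation of this structure is automatic.

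\begin{proposition}\label{prop:comm}
Let $P$ be a lifting monad with minimization and $T$ a commutative strong Elgot monad. Every strong monad morphism $P\to T$ preserves iteration.
\end{proposition}

\section{The Delay Quotient as the Initial Elgot Monad}

Following~\cite{Gon}, define $\Dq X$ by the coequalizer
\begin{equation}\label{eq:quot}
  D(X\times\N)\ \overset{\iota^*}{\underset{D\fst}{\rightrightarrows}}\ DX\xrightarrow{\ \rho\ }\Dq X .
\end{equation}
We assume only that these coequalizers exist. Since $\triangleright=\iota^*D\pair{\id,1}$, we have $\rho\,\triangleright=\rho$.

\begin{definition}[Quotient Monad, Timed Loops]
We call $\Dq$ a \emph{quotient monad} if it has a strong monad structure for which $\rho$ is a strong monad morphism, and all morphisms $\rho\times\rho$ and $\rho\,(D\rho)$ are epic. A $\Dq$-loop is \emph{timed} if it equals $\rho g$ for a $D$-loop $g$. A loop $f$ is \emph{locally timed} if there are loop morphisms $f\to f'\leftarrow\rho g$, the second of which is a regular epimorphism.
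\end{definition}

\begin{lemma}\label{lem:timed}
Suppose that $\Dq$ is a quotient monad, and let $T$ be an Elgot monad.
\begin{enumerate}
\item $\Dq$ is a lifting monad, and every locally timed loop has a clock.
\item There is a unique monad morphism $\alpha\colon\Dq\to T$ with $\alpha\rho=\delta$. It is strong if $T$ is a strong Elgot monad.
\item If $\Dq$ has minimization, then every Elgot monad morphism $\Dq\to T$ equals $\alpha$, and $\alpha f^\dagger=(\alpha f)^\dagger$ for all locally timed $f$.
\end{enumerate}
In particular, if all loops are locally timed, then $\Dq$ is the initial Elgot monad and the initial strong Elgot monad.
\end{lemma}

\begin{proof}
(1) Commutativity descends from $D$ along $\rho\times\rho$, and we put $\bot=\rho\,\never$. Both $\tau\pair{\rho,\id}$ and $D\pair{\eta,\id}\colon DX\to D(\Dq X\times X)$ are coalgebra morphisms out of $(\pair{\eta,\id}+\id)\out$, because $\rho\now=\eta$ and $\rho\,\triangleright=\rho$. They therefore agree. Postcomposing with $\rho$ gives $\tau\pair{\id,\id}\rho=\Dq\pair{\eta,\id}\rho$, and hence~\eqref{eq:L}. For a $D$-loop $g$, take $d$ from Lemma~\ref{lem:delta}(3). Then $\rho d$ is a counted solution for $\rho g$, and Lemma~\ref{lem:clock} provides the clocks.

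(2) By Lemma~\ref{lem:delta}(2), $\delta$ factors uniquely as $\alpha\rho$. The family $\alpha$ is natural and preserves units. It preserves multiplication because it does so after precomposition with $\rho\,(D\rho)$. For strong $T$, the equation
\[
  \alpha(x\gets p;\,y\gets q;\,\eta(x,y))=(x\gets\alpha p;\,y\gets\alpha q;\,\eta(x,y))
\]
holds after precomposition with $\rho\times\rho$, and so it holds. Taking $p=\eta x$ shows that $\alpha$ is strong.

(3) By Lemma~\ref{lem:clock}(3) and~\eqref{eq:dag}, $(\rho g)^\dagger=(\Dq\fst)\,\rho d=\rho g^\ddagger$. For $g=\now\out$ we have $g^\ddagger=\id$ by finality, so $(\eta\out)^\dagger=\rho$. Thus an Elgot monad morphism sends $\rho$ to $\delta$ and equals $\alpha$. By Lemma~\ref{lem:delta}(1),
\[
  \alpha(\rho g)^\dagger=\alpha\rho\,g^\ddagger=\delta g^\ddagger=(\delta g)^\dagger=(\alpha\rho g)^\dagger .
\]
By \ax{Uniformity} in both monads, the equation $\alpha f^\dagger=(\alpha f)^\dagger$ passes forwards along epic loop morphisms and backwards along all loop morphisms. So it holds for locally timed loops.
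\end{proof}

\begin{proposition}\label{prop:monad}
If $(-)^\N$ preserves the coequalizers~\eqref{eq:quot}, then $\Dq$ is a quotient monad.
\end{proposition}

When products also preserve~\eqref{eq:quot}, this is contained in~\cite[Theorem~37(1)]{Gon}. To do without that assumption, we represent $DA$ as a retract of $D\N\times A^\N$ for pointed $A$. We can now prove the main result.

\begin{theorem}\label{thm:main}
If $(-)^\N$ preserves the coequalizers~\eqref{eq:quot}, then $\Dq$ is the initial Elgot monad and the initial strong Elgot monad on $\BC$. It is a lifting monad, its Elgot structure is unique, and $f^\dagger$ is the least fixpoint of $[\eta,-]\diamond f$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:monad} and Lemma~\ref{lem:timed}(1), $\Dq$ is a lifting monad, so every loop maps to a generic one by Lemma~\ref{lem:clock}(1). Let $g$ be the generic $D$-loop with results in $Y$. Since $\rho$ is a strong monad morphism,
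\[
  \rho^\N\colon(D(Y+1))^\N\to(\Dq(Y+1))^\N
\]
is a loop morphism $\rho g\to\gen_Y$. It is a regular epimorphism by assumption. Hence all loops are locally timed, and Lemma~\ref{lem:timed} and Theorem~\ref{thm:min} apply.
\end{proof}

Lemma~\ref{lem:timed} and Proposition~\ref{prop:comm} also give a statement that involves no choice.

\begin{corollary}\label{cor:comm}
If $\Dq$ is a quotient monad and carries an Elgot structure, then it is initial among commutative strong Elgot monads.
\end{corollary}

\begin{example}
Effectiveness does not follow from the other hypotheses of~\cite[Theorem~37]{Gon}. In Hausdorff spaces, $\triangleright^nd$ converges to $\never$ for every $d$, and likewise coordinatewise in $(DX)^\N$. Hence $\Dq X=1$, and~\eqref{eq:quot} is preserved by products and by $(-)^\N$. The kernel pair of $\rho$ relates $\now x$ to $\never$, which weak bisimilarity does not.
\end{example}

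\begin{remark}
The approach of~\cite{Gon} is through the monad $K$ of free \emph{uniform-iteration algebras}. We have avoided $K$, because the claim that these are Elgot algebras~\cite[Theorem~29]{Gon} needs an additional hypothesis. By~\cite[Proposition~31]{Gon}, uniform-iteration algebras are maps $a\colon DA\to A$ with $a\now=\id$ and $a\,\triangleright=a$, and Elgot algebras are those that also satisfy $a\mu=a\,(Da)$. In a topos, take $A=\Omega$ and let $a(d)$ say that $d$ returns $\top$ or $d=\never$. The first two laws hold. At $(t;\now\never)$, with $t\in D1$, the third says that $t$ terminates or equals $\never$, which is the limited principle of omniscience. The third law passes to quotients, so $K\Omega$ can be an Elgot algebra only if this principle holds. The formalization~\cite{Vat} works with free Elgot algebras.
\end{remark}

\section{Descending Choice}

In this section $\BC$ is a topos with a natural number object, and we reason internally. Let $L$ be the partial map classifier. It is a lifting monad with minimization, and its iteration is the usual iteration of partial maps.

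A proposition is \emph{semidecidable} if it is equivalent to the termination of some $t\in D1$. As in~\cite{EK}, $\Dq X$ is the set of elements of $LX$ with semidecidable domain. Indeed, $DX$ maps onto this set. If $d$ and $d'$ have the same image and $e$ is the faster of the two, then both $(e,d)$ and $(e,d')$ have the form $((D\fst)\,m,\iota^*m)$, where $m$ runs $e$ and records the remaining time.

The semidecidable propositions form a \emph{dominance} if $p\land q$ is semidecidable whenever $p$ is semidecidable and implies that $q$ is. In that case $\Dq$ is a submonad of $L$ and a quotient monad. To see that $\rho\,(D\rho)$ hits $p\in\Dq\Dq X$, apply it to $(t;\now d)$, where $t$ terminates iff $p$ is defined, and $\rho d=\mu p$.

A set $R\subseteq\N$ is \emph{enumerable} if it has a \emph{code}, that is, some $e\in2^{\N\times\N}$ with $n\in R\Leftrightarrow\exists i.\,e(n,i)=1$. It is an \emph{initial segment} if $n+1\in R$ implies $n\in R$.

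\begin{definition}[Choice Principles]\leavevmode
\begin{itemize}
\item \ACd\ (\emph{descending choice}): an initial segment $R\subseteq\N$ is enumerable if each proposition $n\in R$ is semidecidable.
\item \WCC: let $A_n\subseteq2^\N$ be inhabited for all $n\in\N$, and let a family $(a_n\in A_n)_{n\in O}$ be given, where $O\subseteq\N$ satisfies $m\in O\lor n\in O$ for all $m\neq n$. Then $\prod_nA_n$ is inhabited.
\end{itemize}
\end{definition}

The second principle says that countably many choices can be made if all but at most one have been made already. It is a variant of the weak countable choice of Bridges et al.~\cite{BRS}. Both principles follow from countable choice, and both follow from excluded middle. The hypothesis of Theorem~\ref{thm:main} implies \ACd, since it makes $\rho_1^\N$ epic.

\begin{theorem}\label{thm:topos}
For a topos with a natural number object, consider the following conditions.
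\begin{enumerate}
\item \ACd\ holds.
\item $\Dq$ is a quotient monad, and is the initial Elgot monad and the initial strong Elgot monad.
\item There is an initial Elgot monad, or an initial strong Elgot monad, $I$ with $I0\cong1$.
\end{enumerate}
Then $1\Rightarrow2\Rightarrow3$. Under \WCC\ the three conditions are equivalent.
\end{theorem}

Thus, under \WCC, a failure of descending choice cannot be repaired by replacing $\Dq$ with another lifting monad. The proof of $3\Rightarrow1$ uses a monad of partial elements paired with an assertion. The assertion attached to a loop says that the set of steps it reaches is enumerable.

\section{Initial Elgot Monads without Choice}

From now on the metatheory is ZFC, but no choice principle is assumed inside the categories under discussion. Existence of an initial Elgot monad does not require one.

\begin{theorem}\label{thm:exist}
Every locally presentable category, and in particular every Grothendieck topos, has an initial Elgot monad.
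\end{theorem}

This monad need not be $\Dq$, even in the most favourable case, where $\Dq$ contains all partial elements.

\begin{theorem}\label{thm:models}
There are Grothendieck toposes $\mathbf E_1,\mathbf E_2,\mathbf E_3$ in which every proposition is semidecidable, so that $\Dq=L$ is a strong Elgot monad, and which have the following properties.
\begin{enumerate}
\item In $\mathbf E_1$, \ACd\ holds but $\rho_1^\N$ is not epic. So $\Dq$ is initial although the hypothesis of Theorem~\ref{thm:main} fails.
\item In $\mathbf E_2$, \WCC\ holds and \ACd\ fails. So the initial Elgot monad $I$ has $I0\not\cong1$ and is not commutative for any strength. The monad $\Dq$ is initial neither among Elgot monads nor among strong ones.
\item In $\mathbf E_3$, \ACd\ fails but $\Dq$ is initial in both senses. So \WCC\ cannot be omitted from Theorem~\ref{thm:topos}.
\end{enumerate}
\end{theorem}

The extra elements of $I0$ in $\mathbf E_2$ have a simple origin. Take a descending sequence of propositions and consider the loop that waits for each of them in turn. This loop never returns, but the laws of iteration do not identify it with the loop that does nothing forever.

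\section{Conclusions and Further Work}

Preservation of the delay quotient by countable powers is by itself enough to produce the initial Elgot monad. In toposes, descending choice suffices, and it is the exact condition under \WCC. Without choice, the laws of iteration can distinguish between different ways of diverging.

Two questions remain open. We have no choice principle that characterizes initiality of $\Dq$ in all toposes, and by Theorem~\ref{thm:models}(3) such a principle must be strictly weaker than \ACd. We also do not know whether every elementary topos with a natural number object has an initial Elgot monad.

\appendix
\section{Appendix: Omitted Details and Proofs}

\subsection{Proof of Lemma~\ref{lem:delta}}

We have $\out(\coit\hat g)=[\id+g^\ddagger,\inr(\coit\hat g)]\out$, which is the equation characterizing $[\now,\lat g^\ddagger]^*$. Hence
\begin{equation}\label{eq:guard}
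  g^\ddagger=[\now,\lat g^\ddagger]\diamond g .
\end{equation}
If $fh=D(k+h)\,g$, then $\hat f\,D(k+h)=(k+D(k+h))\,\hat g$. By finality, $(\coit\hat f)\,D(k+h)=(Dk)\coit\hat g$. So $\ddagger$ satisfies~\eqref{eq:uni}.

(1) Let $h=\eta\,((\id+g)+\id)\out$. By~\eqref{eq:uni}, $h^\dagger=T(\id+g)\,\delta$. Thus $g$ is a loop morphism $\delta g\to h^\dagger$. By \ax{Uniformity}, \ax{Codiagonal} and \ax{Uniformity} again,
\[
  (\delta g)^\dagger=h^{\dagger\dagger}g=(\eta\hat g)^\dagger g=\delta\,(\coit\hat g)\,g=\delta g^\ddagger .
\]

(2) By~\eqref{eq:uni}, $\delta$ is natural. By \ax{Fixpoint}, $\delta\now=\eta$ and $\delta\,\triangleright=\delta$. Given $k\colon X\to DY$, consider the $D$-loop $g=[D(\inr\inr),(D\inl)\,k]$ on $DX+X$. Unfolding twice gives $g^\ddagger\inl=(\lat k)^*=\lat k^*$ and $(\delta g)^\dagger\inl=(\delta k)^*\delta$. So $\delta k^*=(\delta k)^*\delta$ by~(1). Next, $\delta\iota=\eta\fst$ by induction, whence $\delta\iota^*=(T\fst)\,\delta=\delta\,(D\fst)$. Finally, \ax{Strength} and \ax{Uniformity} give $\tau(\id\times\delta)=(\eta\dstr(\id\times\out))^\dagger=\delta\tau$.

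(3) Add a counter to $g$:
\[
  G(x,n)=\bigl(z\gets g(x);\ \mathsf{case}\ z\ \mathsf{of}\ \inl y\mapsto\now\inl(y,n);\ \inr x'\mapsto\now\inr(x',n+1)\bigr).
\]
By~\eqref{eq:uni}, $(D\fst)\,G^\ddagger=g^\ddagger\fst$ and $G^\ddagger(\id\times\suc)=D(\id\times\suc)\,G^\ddagger$. By~\eqref{eq:guard}, $d=G^\ddagger\pair{\id,0}$ is as required. For $T$-loops use \ax{Fixpoint} in place of~\eqref{eq:guard}.\qed

\subsection{Proof of Lemma~\ref{lem:clock}}

Since $\BC$ need not have equalizers, we first justify the induction principles that we use.

\begin{lemma}\label{lem:rec}
Let $T$ be a strong monad, $a\colon X\to TY$ and $k\colon X\to TX$. Then $e(x,n)=a^*(k^*)^n\eta x$ is the unique solution of
\[
  e(x,0)=a(x),\qquad e(x,n+1)=(x'\gets k(x);\,e(x',n)).
\]
If $T$ is a lifting monad, $a\sqsubseteq g$ and $g\diamond k\sqsubseteq g$, then $e(x,n)\sqsubseteq g(x)$.
\end{lemma}

\begin{proof}
Uniqueness of primitive recursion gives $(k^*)^{n+1}=(k^*)^nk^*$ and $(k^*)^np=(x\gets p;\,(k^*)^n\eta x)$, so $e$ is a solution. For any solution $e'$, define $E\colon TX\to(TY)^\N$ by $E(p)(n)=(x\gets p;\,e'(x,n))$. Then $\tl E=Ek^*$, so $\tl^nE=E(k^*)^n$. Evaluating at $\eta x$ and $0$ gives $e'=e$.

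For the last claim let $q_n=g^*(k^*)^n\eta x$. By monotonicity, $e(x,n)\sqsubseteq q_n$ and $q_{n+1}\sqsubseteq q_n$. Both $u_n=q_n$ and $u_n=(q_n;q_0)$ solve the primitive recursion $u_0=q_0$, $u_{n+1}=(q_{n+1};u_n)$. Hence $q_n\sqsubseteq q_0=g(x)$.
\end{proof}

(1) Define $v\colon PX\to(P(Y+1))^\N$ by $v(p)(n)=P(\id+{!})\,f^*(f_{\mathsf r}^*)^np$, and let $u=v\eta$. Then $u(x)(0)=P(\id+{!})\,f(x)$ and $\tl u(x)=v([\bot,\eta]^*f(x))$. By~\eqref{eq:L}, the latter term may be replaced by $v(\eta x')=u(x')$ once $f(x)$ has returned $\inr x'$. So $\gen_Yu=P(\id+u)\,f$.

(2) Let $[m=n]\in P1$ be $\eta\star$ if $m=n$ and $\bot$ otherwise. For $c\in P\N$ let $[c\downarrow n]=(m\gets c;\,[m=n])$. These terms determine $c$. Indeed, if $[c\downarrow n]=[c'\downarrow n]$ for a fresh variable $n$, then by~\eqref{eq:L}
\[
  c=(n\gets c;\,[c\downarrow n];\,\eta n)=(n\gets c;\,m\gets c';\,[m=n];\,\eta n),
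\]
and the last term is symmetric in $c$ and $c'$. If $c$ is a clock for $f$, then $[c(x)\downarrow n]$ solves the recursion of Lemma~\ref{lem:rec} with $a=(P{!})f_{\mathsf l}$ and $k=f_{\mathsf r}$. Therefore
\begin{equation}\label{eq:clock}
  [c(x)\downarrow n]=(f_n(x);\,\eta\star),
\end{equation}
and clocks are unique.

If $c$ is a clock for $f$, then $cq$ is one for $g$. Conversely, let $c'$ be a clock for $g$, and let $q$ be a coequalizer of $r$ and $r'$. Lemma~\ref{lem:rec} gives $g_n(w)=f_n(qw)$. By~\eqref{eq:clock}, $[c'r\downarrow n]=[c'r'\downarrow n]$, so $c'r=c'r'$ and $c'=cq$ for some $c$. The clock equation for $c$ holds after precomposition with the epimorphism $q$, and so it holds.

(3) Applying $P\snd$ to the equation for $d$ shows that $c$ is a clock. The term $((y,m)\gets d(x);\,[m=n];\,\eta y)$ solves the recursion for $f_n(x)$ and so equals it. Prefixing $n\gets c(x)$ and using~\eqref{eq:L} gives the claim.\qed

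\subsection{Proof of Theorem~\ref{thm:min}}

Suppose that $P$ is an Elgot monad. By Lemma~\ref{lem:delta}(3), every loop $f$ has a counted solution $d$ with $(P\fst)\,d=f^\dagger$. By Lemma~\ref{lem:clock}, $f$ has a unique clock and~\eqref{eq:dag} holds. This proves necessity and uniqueness.

Conversely, suppose that $P$ has minimization. A clock for $f$ is the same as a clock for $P({!}+\id)f$, so every loop has a clock by Lemma~\ref{lem:clock}. Define $f^\dagger$ by~\eqref{eq:dag}. By~\eqref{eq:clock} and~\eqref{eq:L},
\[
  (f_n(x);f^\dagger(x))=(m\gets c(x);\,[m=n];\,f_m(x))=(f_n(x);f_n(x))=f_n(x).
\]
Thus $f_n(x)\sqsubseteq f^\dagger(x)$, and in particular $f_{\mathsf l}\sqsubseteq f^\dagger$. Again by~\eqref{eq:L},
\[
  (f^\dagger\diamond f_{\mathsf r})(x)=(x'\gets f_{\mathsf r}(x);\,n\gets c(x');\,f_{n+1}(x))\sqsubseteq f^\dagger(x).
\]
Next, we have
\begin{equation}\label{eq:join}
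  [h,k]\diamond f\sqsubseteq g\quad\Longleftrightarrow\quad h\diamond f_{\mathsf l}\sqsubseteq g\ \text{ and }\ k\diamond f_{\mathsf r}\sqsubseteq g .
\end{equation}
From left to right this is monotonicity. For the converse, \eqref{eq:L} lets us replace the two branches of $([h,k]\diamond f)(x)$ by $(h\diamond f_{\mathsf l})(x)$ and $(k\diamond f_{\mathsf r})(x)$. The result is below $(f(x);g(x))\sqsubseteq g(x)$.

It follows that $h\diamond f^\dagger$ is a pre-fixpoint of $[h,-]\diamond f$ for every $h\colon Y\to PZ$. It is the least one. Indeed, if $[h,g]\diamond f\sqsubseteq g$, then $h^*f_n(x)\sqsubseteq g(x)$ by~\eqref{eq:join} and Lemma~\ref{lem:rec}, so $h^*f^\dagger(x)\sqsubseteq(c(x);g(x))\sqsubseteq g(x)$. This gives \ax{Fixpoint} and \ax{Naturality}.

For \ax{Codiagonal}, let $\Phi(g,g')=[[\eta,g],g']\diamond f$. The diagonal rule for least pre-fixpoints gives
\[
  f^{\dagger\dagger}=\mu g.\,[\eta,g]\diamond f^\dagger=\mu g.\,\mu g'.\,\Phi(g,g')=\mu g.\,\Phi(g,g)=(P[\id,\inr]\,f)^\dagger .
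\]
\ax{Uniformity} follows from~\eqref{eq:dag}, since clocks and the terms $f_n$ are preserved by loop morphisms. Finally, $f'=(P\dstr)\,\tau(\id\times f)$ has the clock $c\snd$, and $f'_n(w,x)=\tau(w,f_n(x))$ by Lemma~\ref{lem:rec}. This gives \ax{Strength}.\qed

\subsection{Proof of Proposition~\ref{prop:comm}}

Let $\alpha$ be the morphism, $t=(\alpha f)^\dagger$ and $f'=(P\dstr)\,\tau(\id\times f)$. Since $f^\dagger(x)=[\eta,f^\dagger]^*f(x)$, the law~\eqref{eq:L} gives $f'\pair{f^\dagger,\id}=P(\pair{\eta,\id}+\pair{f^\dagger,\id})\,f$. By \ax{Strength} and~\eqref{eq:uni} in $T$,
\[
  \tau\pair{f^\dagger,t}=(\alpha f')^\dagger\pair{f^\dagger,\id}=T\pair{\eta,\id}\,t .
\]
Applying $(\alpha\fst)^*$ yields $(t(x);\alpha f^\dagger(x))=t(x)$.

Now let $e(x,n)=(y\gets\alpha f_n(x);\,t(x);\,\eta y)$. Because $\alpha$ is a strong monad morphism, \eqref{eq:L} remains valid with $x\gets\alpha p$ as the first command and with $k$ taking values in $T$. After $z\gets\alpha f(x)$ we may therefore replace $t(x)=[\eta,t]^*\alpha f(x)$ by $[\eta,t](z)$. So $e$ solves the recursion of Lemma~\ref{lem:rec} for $\alpha f_{\mathsf l}$ and $\alpha f_{\mathsf r}$, and $e(x,n)=\alpha f_n(x)$. Prefixing $n\gets\alpha c(x)$ gives
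\[
  (y\gets\alpha f^\dagger(x);\,t(x);\,\eta y)=\alpha f^\dagger(x).
\]
By commutativity of $T$, the left side equals $(t(x);\alpha f^\dagger(x))=t(x)$.\qed

\subsection{Proof of Proposition~\ref{prop:monad}}

\emph{Products of quotients.} Let $F_X$ denote the diagram~\eqref{eq:quot}. It is a retract of $F_{X+Y}$. The section is induced by $\inl$, and the retraction replaces results from $Y$ by $\never$. The retraction commutes with $\iota^*$ because $(\wait n;\never)=\never$. Also, $F_X$ is a retract of $F_X^\N$, and $F_Z^\N\times F_Z^\N\cong F_Z^\N\cong(F_Z^\N)^\N$. Every diagram built from the $F_X$ by binary products and $(-)^\N$ is therefore a retract of some $F_Z^\N$, and so is a coequalizer.

\medskip\noindent\emph{Two operations.} Consider
\begin{align*}
  \psi&\colon DX\times DY\to D(X\times Y), & \psi(d,d')&=(x\gets d;\,y\gets d';\,\now(x,y)),\\
  b&\colon D\N\times(DX)^\N\to DX, & b(e,u)&=(n\gets e;\,u(n)).
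\end{align*}
Applying $\iota^*$ to the arguments, instead of $D\fst$, inserts two $\wait$ commands. By commutativity of $D$, these can be moved to the end and merged into one application of $\iota^*$, which $\rho$ identifies with $D\fst$. Hence $\psi$ and $b$ descend to $\Dq$, where we keep their names. With $\eta=\rho\now$ and $\bot=\rho\,\never$ we have
\begin{equation}\label{eq:b}
  b(\eta n,u)=u(n),\qquad b(\bot,u)=\bot,\qquad b(b(c,v),u)=b(c,\lambda n.\,b(v(n),u)).
\end{equation}
These laws descend from $D$ along $\id_\N\times\rho^\N$, $\rho^\N$ and $\rho\times\rho^\N\times\rho^\N$. The first of these morphisms is epic because $\N\times-$ is a left adjoint.

\medskip\noindent\emph{A retraction.} Let $A$ be an object with a point $\bot$. Apply Lemma~\ref{lem:delta}(3) to the loop $\now\out$ on $D1$ and precompose with $D{!}$. This gives $\tm\colon DA\to D\N$ with
\[
  \tm(\now a)=\now0,\qquad \tm(\lat d)=\lat(D\suc)(\tm d).
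\]
Define $\val\colon DA\to A^\N$ and $m\colon D\N\times A^\N\to DA$ by
\[
  \val(d)(n)=[\id,\bot]\out\bigl(([\now,\id]\out)^nd\bigr),\qquad m(e,u)=(n\gets e;\,\now u(n)).
\]
Then $m\pair{\tm,\val}$ is a coalgebra endomorphism of $DA$, and hence the identity. Applying a point-preserving map, possibly with parameters, to the result of $d$ leaves $\tm d$ unchanged and acts termwise on $\val d$.

\medskip\noindent\emph{The multiplication.} For $A=\Dq X$ define $a\colon DA\to A$ by $a(d)=b(\rho\tm d,\val d)$. Since $b=\mu m$ in $D$, we have $a\,(D\rho)=\rho\mu\,m\pair{\tm,\val}=\rho\mu$. In particular $a\,(D\eta)=\rho$. Now $m(e,u)$ is obtained from $e'=(D\eta)\,e\in D\Dq\N$ by applying the point-preserving map $b(-,u)$. So~\eqref{eq:b} gives
\begin{equation}\label{eq:am}
  a(m(e,u))=b\bigl(\rho\tm e',\lambda n.\,b(\val(e')(n),u)\bigr)=b(a(e'),u)=b(\rho e,u).
\end{equation}
Using the retraction for $A\times\N$, write $d\in D(A\times\N)$ as $m(e,\pair{u,k})$. Then $(D\fst)\,d=m(e,u)$ and $\iota^*d=m(e'',u)$, where $e''=(n\gets e;\,\iota(n,k(n)))$. As $\rho e''=\rho e$, equation~\eqref{eq:am} shows that $a\iota^*=a\,(D\fst)$. Thus $a$ factors through $\rho$ by a morphism $\mu\colon\Dq\Dq X\to\Dq X$, and $\mu\,\rho\,(D\rho)=\rho\mu$.

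\medskip\noindent\emph{The laws.} Define $\rho^{(k)}\colon D^kX\to\Dq^kX$ by $\rho^{(1)}=\rho$ and $\rho^{(k+1)}=\rho\,(D\rho^{(k)})$. We claim that $Q^\N$ is epic for every finite product $Q$ of such morphisms. Then so is its retract $Q$.

We use induction on the largest $k$ that occurs. The case $k=1$ was treated above. Define $\tilde m\colon\Dq\N\times A^\N\to\Dq A$ by $\tilde m(c,u)=(\Dq\op{ev})\,\psi(\eta u,c)$. For $A=\Dq^kX$ we have
\[
  \rho_A=\tilde m\,(\rho\times\id)\pair{\tm,\val},\qquad
  \rho^{(k+1)}m=\tilde m\,\bigl(\rho\times(\rho^{(k)})^\N\bigr).
\]
Apply the second equation to each factor of $Q$ other than $\rho^{(1)}$. This gives $QM=\widetilde MQ'$, where $M$ and $\widetilde M$ are products of identities and of copies of $m$ and $\tilde m$, respectively. By the first equation, the $\N$-th power of a product of $\rho$'s factors through $\widetilde M^\N$, so $\widetilde M^\N$ is epic. By induction and $\N\times\N\cong\N$, so is $Q'^\N$. This proves the claim.

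Naturality of $\mu$ and $\psi$, and the laws of a symmetric monoidal monad for $(\Dq,\eta,\mu,\psi)$, now follow from those for $D$ by cancelling products of the $\rho^{(k)}$. Hence $\Dq$ is a strong monad with $\tau=\psi(\eta\times\id)$~\cite{Kock}, and $\rho$ is a strong monad morphism. Both $\rho\times\rho$ and $\rho^{(2)}$ are epic by the claim.\qed

\subsection{Proof of Theorem~\ref{thm:topos}}\label{app:topos}

For an $L$-loop $f$ and a state $x$, put $x_0=x$, and let $x_{n+1}$ be defined when $x_n$ is defined and $f(x_n)=\eta\inr x_{n+1}$. Let
\[
  R_f(x)=\{n\mid x_n\text{ is defined}\},\qquad S_f(x)=\{n\in R_f(x)\mid f(x_n)\text{ is defined}\}.
\]
Both are initial segments. Note that a $\Dq$-loop $g$ on $W$ is timed iff there is a map $t\colon W\to D1$ such that $t(w)$ terminates exactly when $g(w)$ is defined.

\medskip\noindent$1\Rightarrow2$. Let $t\in D1$, and suppose that $q$ is semidecidable if $t$ terminates. Let $R$ be the set of those $n$ for which termination of $t$ within $n$ steps implies $q$. This is an initial segment, and each $n\in R$ is semidecidable, so $R$ is enumerable. Now ``$t$ terminates and $q$'' holds iff $t$ terminates within $n$ steps for some $n\in R$, which is semidecidable. So we have a dominance, and $\Dq$ is a quotient monad.

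Let $f$ be a $\Dq$-loop. Each proposition $n\in S_f(x)$ is semidecidable, so $S_f(x)$ is enumerable. Let $W$ consist of the pairs $(x,w)$ with $w\in(D1)^\N$ such that $w(n)$ terminates iff $n\in S_f(x)$. Lift $f$ to $W$ by shifting $w$ at each step. The lifted loop is timed by $w(0)$, and the projection is a surjective loop morphism onto $f$. So $f$ is locally timed, and Lemma~\ref{lem:timed} applies.

\medskip\noindent$2\Rightarrow3$ holds because $\Dq0\cong1$. For $3\Rightarrow1$ we need a lemma.

\begin{lemma}\label{lem:concat}
Assume \WCC. Let $U$ be an enumerable initial segment, and let $(R_n)_{n\in U}$ be enumerable sets such that $R_n$ is decidable whenever $n+1\in U$. Then $\bigcup_{n\in U}R_n$ is enumerable.
\end{lemma}

\begin{proof}
Choose $u\colon\N\to U+\{\star\}$ that takes each value in $U$ exactly once. Put $R_\star=\emptyset$, and let $A_i$ be the set of codes of $R_{u(i)}$. Let $i\in O$ iff $u(i)=\star$ or $u(i)+1\in U$. For $i\in O$, the characteristic function of $R_{u(i)}$ provides a code. If $i\neq j$ and $u(i),u(j)\in U$, then the smaller of these two numbers has its successor in $U$. So \WCC\ gives codes for all $R_{u(i)}$ at once, and these combine to a code of the union.
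\end{proof}

Taking $U=\{0\}\cup\{1\mid p\}$, $R_0=\emptyset$ and $R_1=\{0\mid q\}$ shows that \WCC\ yields a dominance. So $\Dq$ is a quotient monad. Define
\[
  TY=\{(p,a)\in LY\times\Omega\mid a\Rightarrow p\in\Dq Y\}.
\]
This is a strong monad with unit $\pair{\eta,\top}$, strength $\tau(w,(p,a))=(\tau(w,p),a)$, and lifting
\[
  \pair{k,\chi}^*(p,a)=\bigl(k^*p,\ a\land\forall y.\,(p=\eta y\Rightarrow\chi(y))\bigr).
\]
The lifting is well defined by the dominance property. For a $T$-loop $\pair{f,\varphi}$ put
\[
  \pair{f,\varphi}^\dagger(x)=\bigl(f^\dagger(x),\ R_f(x)\text{ is enumerable}\ \land\ \forall n\in R_f(x).\,\varphi(x_n)\bigr).
\]
This lies in $TY$, by Lemma~\ref{lem:concat} with $U=R_f(x)$ and $R_n=\{0\mid f(x_n)\text{ returns a result in }Y\}$. The first components satisfy the axioms of a strong Elgot monad because $L$ does. We check the second components.

\ax{Uniformity} and \ax{Strength} hold because the two loops compared reach the same steps and make the same assertions at them. In \ax{Naturality}, for $\pair{k,\chi}\colon Y\to TZ$, the set $R_f(x)$ is again unchanged, and both sides add the conjunct $\forall y.\,(f^\dagger(x)=\eta y\Rightarrow\chi(y))$.

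For \ax{Fixpoint} we may assume $\varphi(x)$. We must show that $R_f(x)$ is enumerable iff $R_f(x_1)$ is enumerable whenever $x_1$ is defined. One direction is a shift. For the other, apply Lemma~\ref{lem:concat} to $U=R_f(x)\cap\{0,1\}$, $R_0=\{0\}$ and $R_1=1+R_f(x_1)$. Here $U$ is enumerable by $\varphi(x)$.

For \ax{Codiagonal} let $f\colon X\to L((Y+X)+X)$ and $h=L[\id,\inr]\,f$, and let $x_0,x_1,\dots$ be the run of $h$ from $x$. Call $k\in R_h(x)$ a \emph{checkpoint} if $k=0$ or the step from $x_{k-1}$ goes through the middle summand. This property is decidable on $R_h(x)$. The $n$-th checkpoint $k_n$ exists iff $n\in R_{f^\dagger}(x)$, and $x_{k_n}$ is then the $n$-th state of the run of $f^\dagger$. Moreover
\[
  R_h(x)=\bigcup_{n\in R_{f^\dagger}(x)}\bigl(k_n+R_f(x_{k_n})\bigr).
\]
So both sides of the axiom assert $\varphi$ at the same states. It remains to see that $R_h(x)$ is enumerable iff $R_{f^\dagger}(x)$ and all $R_f(x_{k_n})$ are. The latter sets are images of decidable subsets of $R_h(x)$, which gives one direction. The other is Lemma~\ref{lem:concat}, since the $n$-th block is the interval $[k_n,k_{n+1})$ when $n+1\in R_{f^\dagger}(x)$.

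Thus $T$ is a strong Elgot monad, and condition~3 gives an Elgot monad morphism $\beta\colon I\to T$. Take $\alpha\colon\Dq\to I$ from Lemma~\ref{lem:timed}. The sets $R_{\eta\out}(d)$ are decidable, so $\beta\alpha\rho=\delta=\pair{\rho,\top}$, and hence $\beta\alpha=\pair{\id,\top}$.

Let $X$ be the set of initial segments $R$ for which each $n\in R$ is semidecidable. Let $f\colon X\to\Dq(0+X)$ be defined at $R$ iff $0\in R$, with next state $\{n\mid n+1\in R\}$. Then $R_f(R)=\{0\}\cup(1+R)$. Since $I0\cong1$, we have $(\alpha f)^\dagger=(\eta\inr)^\dagger$. Applying $\beta$ gives $\pair{f,\top}^\dagger=\pair{\bot,\top}$. So every $R\in X$ is enumerable.\qed

\subsection{Proof of Theorem~\ref{thm:exist}}

Let $\BC$ be locally $\lambda$-presentable, with $\lambda$ uncountable, and call $\lambda$-presentable objects \emph{small}. We use the following theorem of Ad\'amek and Porst~\cite{AP}: for such $\lambda$, the coalgebras of a $\lambda$-accessible endofunctor of a locally $\lambda$-presentable category form a locally $\lambda$-presentable category, whose small objects are the coalgebras with small carrier.

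Restrict the definition of an Elgot monad to a skeleton of the small objects. The resulting structures consist of objects $TY\in\BC$, units, liftings $\BC(X,TY)\to\BC(TX,TY)$ and iteration operators, for small $X$ and $Y$, subject to the monad laws and the four axioms. Objects of $\BC$ are equivalent to presheaves on small objects that send $\lambda$-small colimits to limits. So these structures are the models of a small limit theory with sorts $\BC(X,TY)$, and there is an initial one~\cite{AR}. By left Kan extension, its Kleisli data extend to a $\lambda$-accessible monad $I$. For any monad $T$, monad morphisms $I\to T$ correspond bijectively to morphisms between the restricted Kleisli data.

It remains to extend iteration. The $I$-loops, with the pairs $(h,k)$ of~\eqref{eq:uni} as morphisms, are the coalgebras of $(X,Y)\mapsto(I(Y+X),1)$ on $\BC^2$. Every loop $f$ is therefore the colimit of all small loops mapping to it, and this colimit is computed in $\BC^2$. Since~\eqref{eq:uni} holds for small loops, there is a unique $f^\dagger$ with $f^\dagger h=(Ik)\,g^\dagger$ for all $(h,k)\colon g\to f$ with $g$ small. This operator extends the given one and satisfies~\eqref{eq:uni}, and in particular \ax{Uniformity}.

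The data of \ax{Fixpoint} are loops. The data of \ax{Naturality} and \ax{Codiagonal} are the coalgebras of
\[
  (X,Y,Z)\mapsto(I(Y+X),IZ,1)\qquad\text{and}\qquad(X,Y)\mapsto(I((Y+X)+X),1).
\]
By~\eqref{eq:uni}, both sides of each axiom commute with morphisms of its data. The small data mapping to given data are jointly epic on $X$, so each axiom follows from its small instances. For the same reason, a monad morphism from $I$ to an Elgot monad preserves iteration as soon as it does so for small loops. Hence $I$ is initial.\qed

\subsection{Proof of Theorem~\ref{thm:models}}

\emph{Topological sites.} Consider an essentially small category of topological spaces whose morphisms are certain open continuous maps. Assume that it contains all inclusions of open subspaces, and both projections of the topological pullback of any two morphisms. Then the jointly surjective sieves form a Grothendieck topology. Continuous maps into a fixed space form a sheaf, because open surjections are quotient maps. In particular, $\N$ and $2^\N$ are the sheaves of continuous maps into the discrete space $\N$ and into Cantor space.

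A closed sieve on $Z$ consists of all morphisms whose image lies in the union of the images of its members. So $\Omega(Z)$ is the set of open subsets of $Z$. A subset of $\N$ at stage $Z$ is thus a continuous map $R\colon Z\to\PN$, where $\PN$ has the Scott topology. It is enumerable iff, on the members of some cover, it lifts along the open surjection $2^{\N\times\N}\to\PN$ that sends a code to its set.

\medskip\noindent\emph{The sites for $\mathbf E_1$ and $\mathbf E_2$.} We fix a family of subspaces of $\PN$, called \emph{tests}:
\begin{itemize}
\item for $\mathbf E_1$, the intervals $[A,B]=\{C\mid A\subseteq C\subseteq B\}$ with $A\subseteq B$ and $B\setminus A$ infinite;
\item for $\mathbf E_2$, the chains $\{[0,n)\mid n\geq k\}$ with $k\in\N$.
\end{itemize}
Every test has a least point, whose only neighbourhood is the whole test. The objects of the site are the second countable spaces of cardinality at most $2^{\aleph_0}$. A morphism is an open continuous $f\colon Y\to Z$ with the following property: for each open $V\subseteq Y$, each continuous map $g$ from a test into $f(V)$ lifts continuously to $V$ on some subtest.

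These maps contain the open inclusions and are closed under composition. They are stable under pullback along any continuous $h\colon W\to Z$. Indeed, by looking at the least point we may assume that the open set in question is basic, $A\times_ZB$. Its image is $A\cap h^{-1}f(B)$, and it suffices to lift $hg$ to $B$. The least point also shows that the copairing of countably many morphisms is a morphism.

Call $R\colon Z\to\PN$ \emph{steady} if, for every continuous $g$ from a test into $Z$, the map $Rg$ is constant on some subtest. We claim that $R$ is enumerable iff it is steady. If $R$ is enumerable, then $g$ lands in the image of one member of the cover, so on a subtest $Rg$ factors through $2^{\N\times\N}$. A continuous map from a test into a Hausdorff space is constant. Conversely, let $R$ be steady. The projection $f\colon Z\times_{\PN}2^{\N\times\N}\to Z$ is an open surjection. Given $g$ into $f(V)$, pass to a subtest on which $Rg$ is constant, with least point $p$, and choose $(g(p),e)\in V$. Then $\pair{g,e}$ is a lift to $V$. So $f$ is a covering morphism, and the claim follows.

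\medskip\noindent(1) Let $r$ be a continuous map from a test $[A,B]$ to initial segments. Choose $C\in[A,B]$ with $C\setminus A$ and $B\setminus C$ infinite. If $r(C)=\N$, then $r$ is constant on $[C,B]$ by monotonicity. Otherwise $r(C)$ is finite. By continuity, $r(A\cup F)=r(C)$ for some finite $F\subseteq C$, and $r$ is constant on $[A\cup F,C]$. So all initial segments are enumerable in $\mathbf E_1$. This gives \ACd, and, applied to $\{0\mid p\}$, semidecidability of every $p$. The identity of $\PN$ is not steady, so $\rho_1^\N$ is not epic.

\medskip\noindent(2) An open subset of a chain is empty or a tail, so every proposition is semidecidable in $\mathbf E_2$. The inclusion of a test into $\PN$ is an initial segment that is not steady, so \ACd\ fails.

Suppose that the hypothesis of \WCC\ holds at stage $Z$. Then $O$ is given by open sets $O_n$ with $O_m\cup O_n=Z$ for $m\neq n$. As $Z$ is Lindel\"of, there are surjective morphisms $f_n\colon Y_n\to Z$ such that $A_n$ has an element at stage $Y_n$. Using $a_n$, we may add $O_n$ as a summand of $Y_n$. Let $Y$ be the fibre product of all $Y_n$ over $Z$.

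We show that the surjection $Y\to Z$ is a morphism. A basic open set of $Y$ is given by open sets $V_n\subseteq Y_n$ for $n<N$, and its image is the open set $\bigcap_{n<N}f_n(V_n)$. Let $g$ map a test into this image. The image of the least point, and hence the whole image of $g$, lies in all but at most one $O_n$. So $g$ lifts through the summand $O_n$ in all but finitely many coordinates. The remaining coordinates, including those below $N$, are lifted by passing to a subtest finitely many times.

Each projection $Y\to Y_n$ is also a morphism, being a pullback of the fibre product of the other factors. So all $A_n$ have elements at the covering stage $Y$, which proves \WCC. The remaining assertions follow from Theorems~\ref{thm:topos} and~\ref{thm:exist}.

\medskip\noindent(3) \emph{The site for $\mathbf E_3$.} For $\sigma\in2^\N$ let $U(\sigma)$ be the set of $k$ such that $\sigma$ has at least $k$ ones. Let $Z_0\subseteq2^\N\times\PN$ consist of the pairs $(\sigma,V)$ with $0\in V$ and
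\[
  k+1\in U(\sigma)\ \Longrightarrow\ k\in V\ \Longrightarrow\ k\in U(\sigma)\qquad\text{for all }k.
\]
Each such $V$ is an initial segment. The objects of the site are the spaces that embed into $Z_0\times2^\N$. A morphism is an open continuous $f\colon Y\to Z$ such that $Y$ embeds into $Z\times2^\N$ over $Z$, and every nonempty open subset of $Y$ contains the image of a continuous section of $f$ over a nonempty open subset of $Z$. These maps contain the open inclusions and are closed under composition. They are stable under pullback along a morphism $h$: for a nonempty basic open set $A\times_ZB$, pull back a section into $B\cap f^{-1}h(A)$.

For open $O\subseteq Z$, the projection from $\{(z,t)\in Z\times2^\N\mid z\in O\Leftrightarrow t\neq0\}$ to $Z$ is a covering morphism. Indeed, it is an open surjection, and each nonempty open set contains a section with constant $t$, over an open set contained in $O$ or disjoint from $O$. So every proposition is semidecidable.

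Every nonempty open subset of $Z_0$ contains two points $(\sigma,[0,m))$ and $(\sigma,[0,m])$, where $\sigma$ has exactly $m$ ones. A continuous map into $2^{\N\times\N}$ cannot separate them. Since every cover has a section over a nonempty open set, $V$ is not enumerable at stage $Z_0$. So \ACd\ fails.

However, every $S\subseteq\N$ has, internally, a \emph{presentation}. By this we mean an initial segment $V$ and an enumerable $B\subseteq\N\times\N$ such that
\begin{equation}\label{eq:pres}
  n\in S\Leftrightarrow\exists k\in V.\,(n,k)\in B,\qquad\quad (n,k)\in B\Rightarrow[0,k)\subseteq V .
\end{equation}
Indeed, at a stage $Z\subseteq Z_0\times2^\N$, the open set $\{n\in S\}$ is a countable union of sets $C\cap\{k\in V\}$ with $C$ clopen. Let $(n,k)\in B$ hold on the union of the corresponding sets $C\cap\{k\in U(\sigma)\}$. This is a countable union of clopen sets, so $B$ has a code at stage $Z$, and~\eqref{eq:pres} holds.

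\medskip\noindent\emph{Initiality in $\mathbf E_3$.} Let $\alpha\colon L\to T$ be as in Lemma~\ref{lem:timed}, and call a loop $f$ \emph{preserved} if $\alpha f^\dagger=(\alpha f)^\dagger$. We must show that every $f\colon X\to L(Y+X)$ is preserved.

Let $W$ consist of the tuples $(x,e,V,k)$, where $k\in\N$ and $e$ codes a set $B$ such that $(V,B)$ presents $S_f(x)$. Let $\kappa_n(e)$ be the first $j$, if any, for which $e$ enumerates $(n,j)$. Define $F\colon W\to L((Y+W)+W)$ as follows. First wait for $j=\kappa_0(e)$. If $j>k$, replace $k$ by $j$ and continue through the middle summand. Otherwise run $f(x)$, and either return its result, or continue through the right summand with the new state and with $e$ shifted. Let $F'$ be $F$ with the two summands $W$ exchanged. The following three loops are locally timed, and hence preserved.
\begin{itemize}
\item The loop $F'$. Each $S_{F'}(w)$ is contained in $\{0,1\}$ and so is enumerable. The construction in Section~\ref{app:topos} applies.
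\item The loop $F$. Since $V$ is an initial segment, $F$ is defined iff $\kappa_0(e)$ is defined and either $\kappa_0(e)>k$ or $(0,j)\in B$ for some $j\in V\cap[0,k]$. The set $V\cap[0,k]$ is enumerable, by finite choice, and does not change along the loop. Adding a code for it to the state gives a timed loop that maps onto $F$.
\item The loop $F^\dagger$. It is defined iff $f^\dagger(x)$ is defined, or there is $n$ such that $\kappa_0(e),\dots,\kappa_n(e)$ are defined and $\kappa_n(e)>k$. Necessity is clear, as is sufficiency of the first alternative. For the second, take the least such $n$. By~\eqref{eq:pres}, $[0,k]\subseteq V$ and hence $[0,n)\subseteq S_f(x)$, so the inner loop ends by step $n$. Definedness of $f^\dagger(x)$ does not change along the loop. Adding to the state some $t\in D1$ that terminates iff $f^\dagger(x)$ is defined gives a timed loop that maps onto $F^\dagger$.
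\end{itemize}
Since $L[\id,\inr]\,F=L[\id,\inr]\,F'$, \ax{Codiagonal} in $L$ and in $T$ gives
\[
  \alpha F'^{\dagger\dagger}=\alpha F^{\dagger\dagger}=(\alpha F)^{\dagger\dagger}=(\alpha F')^{\dagger\dagger}=(\alpha F'^\dagger)^\dagger .
\]
So $F'^\dagger$ is preserved. Finally, $\kappa_0(e)$ is defined whenever $f(x)$ is, so the surjection $W\to X$ is a loop morphism $F'^\dagger\to f$. Hence $f$ is preserved, and $L$ is initial in both senses by Lemma~\ref{lem:timed}.\qed

\end{document}
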